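# Universality at a singular edge from the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Claeys and Vanlessen proved that, at an edge where the equilibrium density vanishes like a power 5/2, the correlation kernel of a unitary ensemble has a universal double scaling limit associated with the $P_I^2$ equation. We give a short proof under the same hypotheses, with error $O(n^{-1/7})$. It uses no steepest descent analysis. One trial polynomial gives crude bounds on the Cauchy transforms of the orthogonal polynomials, and the maximum principle turns crude bounds into the exact limit.

## 1. Statement and background

### The ensemble

Let $V=V_0+sV_1+tV_2$ and $w=e^{-nV}$. Let $p_k=\kappa_kx^k+\cdots$, with $\kappa_k>0$, be the orthonormal polynomials for $w$ on $\mathbb R$. The correlation kernel is
$$K_n(x,y)=\sqrt{w(x)w(y)}\,\sum_{k=0}^{n-1}p_k(x)p_k(y).$$
Our assumptions are those of [CV2].

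**(A1)** The $V_j$ are real analytic on $\mathbb R$, and $V(x)/\log(1+x^2)\to+\infty$ as $|x|\to\infty$, uniformly for small real $s,t$.

**(A2)** The equilibrium measure of $V_0$ has density $\rho_0(x)=\frac1{2\pi}h_0(x)\sqrt{(x-a)(b-x)}$ on $[a,b]$, with $h_0$ real analytic and $h_0(b)=h_0'(b)=0<h_0''(b)$. There are no other singular points. That is, $h_0>0$ on $[a,b)$, and the function $\frac12V_0(x)-\int\log|x-y|\,\rho_0(y)\,dy$, which is constant on $[a,b]$, is strictly larger on the rest of $\mathbb R$.

**(A3)** $\int_a^b\sqrt{(y-a)/(b-y)}\;V_2'(y)\,dy=0$.

Write $R_\alpha(z)=\sqrt{(z-\alpha)(z-b)}$, with cut $[\alpha,b]$ and $R_\alpha\sim z$ at infinity. Fix a thin convex complex neighbourhood $\Omega$ of $[a,b]$. Fix also a counterclockwise contour $\Gamma$ around $\overline\Omega$, on and inside which $h_0$ and the $V_j$ are analytic. For $j=1,2$ and $z\in\Omega$ put
$$h_j(z)=\frac1{2\pi i}\oint_\Gamma\frac{R_a(\xi)V_j'(\xi)}{\xi-z}\,d\xi .$$
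On $[a,b]$ this equals $-\frac1\pi\,\mathrm{p.v.}\!\int_a^b|R_a(y)|V_j'(y)\frac{dy}{y-z}$, so (A3) says that $h_2(b)=0$. Set
$$c=\Big(\tfrac{15}2h_0''(b)\sqrt{b-a}\Big)^{2/7},\qquad c_1=\frac{h_1(b)}{c^{1/2}\sqrt{b-a}},\qquad c_2=-\frac{h_2'(b)}{c^{3/2}\sqrt{b-a}}.$$

### The limit kernel

Let $\sigma_3=\operatorname{diag}(1,-1)$ and, with principal branches,
$$\theta(\zeta;s,t)=\tfrac1{105}\zeta^{7/2}-\tfrac t3\zeta^{3/2}+s\zeta^{1/2}.$$
The special solution of $P_I^2$ and its Lax pair are defined through a $2\times2$ matrix function $\Psi(\zeta;s,t)$. This function exists for all real $s,t$ and has the following properties [CV1, Lemma 2.3, Proposition 2.5 and §2.3].

* $\Psi$ is analytic off the rays $\arg\zeta=0$, $\arg\zeta=\pm6\pi/7$ and $\arg\zeta=\pi$. It is bounded near $0$, and $\det\Psi=1$.
* Orient the rays from left to right. The boundary values are continuous, and $\Psi_-^{-1}\Psi_+$ equals $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ respectively.
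* As $\zeta\to\infty$, uniformly in $\arg\zeta$ and for bounded $s,t$,
$$\Psi=\zeta^{-\sigma_3/4}\,\tfrac1{\sqrt2}\begin{pmatrix}1&1\\-1&1\end{pmatrix}e^{-\pi i\sigma_3/4}\big(I+O(\zeta^{-1/2})\big)e^{-\theta\sigma_3}.\tag{1}$$
* The first column of $\Psi$ in $0<\arg\zeta<6\pi/7$ extends to a solution $\Phi=(\Phi_1,\Phi_2)^T$ of the Lax pair. It is entire in $\zeta$ and jointly analytic in $(\zeta,s,t)$.

These are the functions $\Phi_1,\Phi_2$ of [CV2]. Define
$$\mathcal K(u,v;s,t)=\frac{\Phi_1(u;s,t)\Phi_2(v;s,t)-\Phi_1(v;s,t)\Phi_2(u;s,t)}{-2\pi i\,(u-v)}.$$
The arXiv version of [CV2] prints $2\pi i$ in the denominator. This is a sign misprint: the last matrix product in its proof gives $-2\pi i$, which is also the sign in [CIK, DDL].

**Theorem.** *Assume (A1)–(A3) and fix $A>0$. As $n\to\infty$,*
$$\frac1{cn^{2/7}}K_n\Big(b+\frac u{cn^{2/7}},\,b+\frac v{cn^{2/7}}\Big)=\mathcal K\big(u,v;\,c_1n^{6/7}s,\,c_2n^{4/7}t\big)+O(n^{-1/7}),$$
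*uniformly for $u,\ v,\ n^{6/7}s,\ n^{4/7}t\in[-A,A]$.*

In particular, if $n^{6/7}s$ and $n^{4/7}t$ converge, the left side tends locally uniformly to $\mathcal K(u,v;s_0,t_0)$, where $s_0=c_1\lim n^{6/7}s$ and $t_0=c_2\lim n^{4/7}t$. This is the main theorem of [CV2].

### Previous proofs and what is new

The limit was predicted in [BMP, BB]. Claeys and Vanlessen [CV2] proved it by Deift–Zhou steepest descent, building on [DKMVZ]. Dai, Du and Lu [DDL] recently treated edges of every order $2k+\frac12$ for even potentials, by the same method. I know of no earlier proof by another method.

The proof in [CV2] opens a lens and builds three parametrices: a global one, a modified Airy parametrix at $a$, and a $P_I^2$ parametrix at $b$ with complex, $z$-dependent parameters. It then matches them and applies the small-norm theory of Riemann–Hilbert problems.

The new contribution is a proof that needs none of these steps. The matrix $X$ of orthogonal polynomials and their Cauchy transforms has the same jump on $\mathbb R$ as a version $M$ of $\Psi$. So $E=XM^{-1}$ is analytic in a fixed disc about $b$, and its determinant is known exactly. **We never find the asymptotics of $E$.** The upper bound $E=O(n^{1/14})$ already shows that $E$ affects the kernel by $O(n^{1/7})$, which is negligible on the scale $n^{2/7}$.

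The only non-textbook input is the description of $\Psi$ above. It defines the limit, involves neither $n$ nor $V$, and is equally an input to [CV2]. No lemma of [CV2] is used. Its second theorem, on recurrence coefficients, is not treated here.

Several ingredients have antecedents. The matrix $X$ is from [FIK]. Signed equilibrium measures are used in [CK, CV2]. Placing zeros at barycentres is Totik's technique [T]. The cancellation of a slowly varying analytic factor is the usual last step of Riemann–Hilbert proofs, as in [KV]. Piorkowski [P] used a priori bounds to avoid local parametrices for fixed weights on $[-1,1]$, while keeping the lens and the global parametrix.

**Notation.** Put $\varepsilon=n^{-2/7}$, so that
$$n\varepsilon^{7/2}=1,\qquad s=O(\varepsilon^3),\qquad t=O(\varepsilon^2).$$
Throughout, $n$ is large. Constants $C$, and those implied by $O$, $\lesssim$ and $\asymp$, depend only on $A$ and the $V_j$. Adding a constant to $V$ does not change $K_n$.

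## 2. The logarithmic potential and the local coordinate

We construct a signed equilibrium density for $V$, keeping $b$ fixed and letting the left endpoint move. For real $\alpha$ near $a$, set
$$H(z)=-2+\frac1{2\pi i}\oint_\Gamma\frac{R_\alpha(\xi)V'(\xi)}{\xi-z}\,d\xi,\qquad G=\frac{V'}2-\frac H{2R_\alpha}.$$
The function $H$ is analytic in $(z,\alpha,s,t)$ and real for real arguments. Collapsing $\Gamma$ onto the cut gives
$$G(z)=\frac1{R_\alpha(z)}\Big(1+\frac1{2\pi}\int_\alpha^b\frac{|R_\alpha(y)|V'(y)}{y-z}\,dy\Big).$$
So $G$ is analytic off $[\alpha,b]$, $G\sim1/z$ at infinity, and $G_++G_-=V'$ on the cut. By Cauchy's formula,
$$G(z)=\int_\alpha^b\frac{\rho(y)\,dy}{z-y},\qquad\text{where}\quad\rho=-\frac H{2\pi|R_\alpha|},\quad\int_\alpha^b\rho=1.$$

At $(\alpha,s,t)=(a,0,0)$, the function $G$ equals $G_0(z)=\int\rho_0(y)\,dy/(z-y)$. Indeed, $R_a(G-G_0)$ has no jump by (A2), is bounded, and vanishes at infinity. So at this point $H=R_a^2h_0$. Differentiating under the integral at the same point gives
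$$\partial_sH=h_1,\qquad\partial_tH=h_2,\qquad\partial_\alpha H=-\frac{H(z)-H(a)}{2(z-a)}=-\tfrac12(z-b)h_0(z).$$
The total derivative of $H(\alpha)$ with respect to $\alpha$ is therefore $\frac12(a-b)h_0(a)\ne0$. Using the implicit function theorem, we fix $\alpha=a+O(\varepsilon^2)$ so that $H(\alpha)=0$.

Taylor's formula in $(\alpha,s,t)$, together with $h_2(b)=h_0(b)=0$, now gives on $\Omega$
$$H(z)=R_\alpha(z)^2h_0(z)+sh_1(b)+th_2'(b)(z-b)+O(\omega),\qquad\omega:=\varepsilon^2(\varepsilon+|z-b|)^2.\tag{2}$$

Put
$$g(z)=\int_\alpha^b\log(z-y)\rho(y)\,dy,\qquad U=\operatorname{Re}g,\qquad\phi=\tfrac12V-g.$$
The function $U$ is continuous on $\mathbb C$, and $2U'=G_++G_-=V'$ on $(\alpha,b)$. We add a constant to $V$ so that
$$U=V/2\quad\text{on }[\alpha,b].\tag{3}$$

**Lemma 1.** *There is a constant $L$ such that:*

(a) *$\rho(x)\asymp(x-\alpha)^{1/2}(b-x)^{5/2}$ on $[\alpha,b-L\varepsilon]$;*

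(b) *$n|\rho(x)|\lesssim(\varepsilon(b-x))^{-1/2}$ when $0<b-x=O(\varepsilon)$;*

(c) *$e^{nU(x)}\sqrt{w(x)}\lesssim(1+x^2)^{-1}$ on $\mathbb R$.*

*Proof.* Fix a compact interval $\Lambda\subset\Omega$, with $[a,b]$ in its interior, on which $h_0(x)\asymp(x-b)^2$. The analytic function $H-R_\alpha^2h_0$ vanishes at $\alpha$. By (2), it is therefore $O\big(\varepsilon^2|x-\alpha|(\varepsilon+|x-b|)\big)$ on $\Lambda$. For a large fixed $L$ this gives
$$\frac{H(x)}{(x-\alpha)(x-b)^3}\asymp1\quad(x\in\Lambda,\ |x-b|\ge L\varepsilon),\qquad H(x)=O(\varepsilon^3)\quad(x-b=O(\varepsilon)).\tag{4}$$
Parts (a) and (b) follow.

On $\Lambda\setminus[\alpha,b]$ we have $(V/2-U)'=H/(2R_\alpha)$. By (4), this is negative to the left of $\alpha$ and positive to the right of $b+L\varepsilon$. Its absolute value has integral $O(\varepsilon^{7/2})=O(1/n)$ over $[b,b+L\varepsilon]$. With (3), this proves (c) on $\Lambda$.

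Since $\rho\to\rho_0$ in $L^{3/2}(\mathbb R)$, the function $V/2-U$ converges locally uniformly to the function in (A2), normalised to vanish on $[a,b]$. We use the strict inequality in (A2) for bounded $x$, and (A1) for large $|x|$. Together they give $V/2-U\gtrsim\log(2+x^2)$ on $\mathbb R\setminus\Lambda$, which proves (c) there. ∎

**Lemma 2.** *There are a fixed disc $D=\{|z-b|\le\delta\}$ with $\delta\le1$, real numbers*
$$s_n=c_1n^{6/7}s+O(\varepsilon),\qquad t_n=c_2n^{4/7}t+O(\varepsilon),$$
*and functions $\zeta_n$ analytic near $D$ such that:*

(a) *$\operatorname{Im}\zeta_n(z)$ has the sign of $\operatorname{Im}z$;*

(b) *for bounded $u$, the function $\zeta_n(b+\varepsilon u/c)-u$ and its $u$-derivative are $O(\varepsilon)$;*

(c) *on $\partial D\setminus\mathbb R$, we have $|\zeta_n|\asymp n^{2/7}$ and $\theta(\zeta_n;s_n,t_n)=n\phi+O(1)$.*

*Proof.* By the definition of $c$,
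$$\phi_0(z):=\tfrac12\int_b^zR_ah_0=\tfrac1{105}f(z)^{7/2},\qquad f(z)=c(z-b)+O((z-b)^2),$$
where $f$ is analytic near $b$ and real on $\mathbb R$. Choose $\delta$ so small that the disc $|z-b|\le2\delta$ lies in $\Omega$, avoids $a$, and has $\operatorname{Re}f'>c/2$ throughout. We work in this disc, slit to the left of $b$.

We have $\phi(b)=0$ and $\phi'=H/(2R_\alpha)$. Since $R_\alpha/R_a=1+O(\varepsilon^2)$, formula (2) gives
$$\phi'-\phi_0'=\frac{sh_1(b)+th_2'(b)(z-b)+O(\omega)}{2\sqrt{b-a}\,(z-b)^{1/2}}.$$
Integrating from $b$ and using the definitions of $c_1$ and $c_2$, we obtain
$$\frac{\phi-\phi_0}{f^{1/2}}=c_1s-\frac{c_2t}3f+O(\omega).$$
The left side is analytic in the whole disc and real on $\mathbb R$. Split off its first two Taylor terms in the variable $f$, and write it as
$$\tilde s-\tfrac13\tilde tf+\tfrac1{30}\eta f^2,$$
with $\eta$ analytic and real on $\mathbb R$. Cauchy's estimates on $|f|=\varepsilon$ give $\tilde s=c_1s+O(\varepsilon^4)$ and $\tilde t=c_2t+O(\varepsilon^3)$. The maximum principle gives $\eta=O(\varepsilon^2)$. By construction,
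$$\phi=\theta(f;\tilde s,\tilde t)+\tfrac1{30}f^{5/2}\eta.$$

Set
$$\zeta_n=(f+\eta)/\varepsilon,\qquad s_n=\tilde s/\varepsilon^3,\qquad t_n=\tilde t/\varepsilon^2.$$
Near $D$ we have $\eta'=O(\varepsilon^2)$. This gives (b), and also $\operatorname{Re}\zeta_n'>0$, which implies (a).

For $z\in\partial D\setminus\mathbb R$, the segment from $f(z)$ to $f(z)+\eta(z)$ lies in one open half-plane and stays away from $0$. On this segment $\partial_\zeta\theta(\,\cdot\,;\tilde s,\tilde t)=\frac1{30}f(z)^{5/2}+O(\varepsilon^2)$. Hence
$$\theta(\zeta_n;s_n,t_n)=n\,\theta(f+\eta;\tilde s,\tilde t)=n\phi+O(n\varepsilon^4).$$
Since $n\varepsilon^4\le1$, this proves (c). ∎

## 3. Crude bounds from one trial polynomial

**Lemma 3.** *There are a fixed integer $m\ge0$ and a real monic polynomial $Q$ of degree $n$ such that*
$$|Q(x)|\lesssim e^{nU(x)}\quad(x\in\mathbb R),\qquad|Q(z)|\gtrsim|\operatorname{Im}z|^m\,e^{nU(z)}\quad(z\in D\setminus\mathbb R).$$

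*Proof.* **Construction.** Let $d\mu=n\rho\,dy$, a signed measure of total mass $n$. By Lemma 1(a),(b) and continuity, there is $\beta\le b-L\varepsilon$ with $b-\beta\asymp\varepsilon$ such that $\mu[\beta,b]$ is a positive integer. This integer is $O(1)$.

On $[\alpha,\beta]$ the measure $\mu$ is positive. Cut this interval into cells of mass one, and let $[\alpha,\alpha']$ be the first. Call $[\alpha,\alpha']$ and $[\beta,b]$ the *end cells*, and the others *inner cells*. Let $\xi_J$ be the midpoint of $J$ for an end cell, and the barycentre $\int_Jy\,d\mu(y)$ for an inner cell. Define
$$Q(z)=\prod_J(z-\xi_J)^{\mu(J)}.$$

**Lower bound.** Let $\Delta(y)$ be the number of zeros of $Q$ in $[\alpha,y]$, with multiplicity, minus $\mu[\alpha,y]$. It vanishes at the endpoints of every cell, so $\Delta=O(1)$. Integration by parts gives
$$\big|\log|Q(z)|-nU(z)\big|\le\int_\alpha^b\frac{|\Delta(y)|}{|z-y|}\,dy\le C+C\log\frac1{|\operatorname{Im}z|}.$$

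**Upper bound.** By Lemma 1(a), for $y\in[\alpha,\beta]$,
$$\mu[\alpha,y]\asymp n(y-\alpha)^{3/2},\qquad1+\mu[y,\beta]\asymp n(b-y)^{7/2}.$$
In particular $\alpha'-\alpha\asymp n^{-2/3}$. Across an inner cell $J$, both left sides change by at most a factor of 2. So $y-\alpha$, $b-y$ and $\rho(y)$ change by bounded factors, and
$$\ell(y):=\frac1{n\rho(y)}\asymp|J|\qquad(y\in J).$$

For real $x$, write
$$\log|Q(x)|-nU(x)=\sum_Je_J(x),\qquad e_J(x)=\int_J\log\Big|\frac{x-\xi_J}{x-y}\Big|\,d\mu(y).$$
Every cell satisfies $e_J\le C$. To see this, rescale $J$ to $[0,1]$. By the preceding estimates and Lemma 1, the rescaled measure has density $O((1-y)^{-1/2})$. If the rescaled $x$ has $|x|>3$, the integrand is bounded. Otherwise
$$e_J\le\mu(J)\log4+\int_0^1\big|\log|x-y|\big|\,d|\mu|(y)\le C.$$

Now let $J$ be an inner cell. If $|x-\xi_J|\ge2|J|$, expand the logarithm in powers of $(y-\xi_J)/(x-\xi_J)$. The linear term integrates to zero, so $e_J=O(|J|^2/(x-\xi_J)^2)$. Hence, for all real $x$,
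$$e_J(x)\le\frac{C|J|^2}{|J|^2+(x-\xi_J)^2}\lesssim\int_J\frac{\ell(y)\,dy}{\ell(y)^2+(x-y)^2}.$$

It remains to bound the last integral taken over all of $[\alpha',\beta]$. Let $d(y)=\min(y-\alpha,b-y)$.

* Where $|x-y|\le d(y)/2$, we have $y-\alpha\asymp x-\alpha$ and $b-y\asymp b-x$. There $\ell(y)$ is comparable to a number $\lambda$ independent of $y$. This part contributes $\lesssim\int_{\mathbb R}\lambda\,dy/(\lambda^2+(x-y)^2)=\pi$.
* The rest contributes at most
$$4\int_{\alpha'}^\beta\frac{\ell(y)}{d(y)^2}\,dy\lesssim\frac{(\alpha'-\alpha)^{-3/2}+(b-\beta)^{-7/2}}n\lesssim1.$$

Thus $\sum_Je_J\le C$. ∎

Define
$$q_k(z)=\frac1{2\pi i}\int_{\mathbb R}\frac{p_k(y)w(y)}{y-z}\,dy,\qquad\gamma=\frac{\kappa_n}{\kappa_{n+1}}.$$

**Lemma 4.** *We have $\gamma\lesssim1$. For $k\in\{n,n+1\}$ and $z\in D\setminus\mathbb R$,*
$$|p_k(z)e^{-ng(z)}|+|q_k(z)e^{ng(z)}|\lesssim|\operatorname{Im}z|^{-m-1}.$$

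*Proof.* By Lemmas 1(c) and 3, both $Q(y)$ and $yQ(y)$ have norm $O(1)$ in $L^2(w)$. The polynomial $(Q(y)-Q(z))/(y-z)$ has degree $n-1$ in $y$, so it is orthogonal to $p_k$. Thus
$$Q(z)q_k(z)=\frac1{2\pi i}\int_{\mathbb R}\frac{Q(y)p_k(y)w(y)}{y-z}\,dy=O\big(|\operatorname{Im}z|^{-1}\big)$$
by Cauchy–Schwarz. The lower bound on $Q$ now gives the bound on $q_k$. Similarly,
$$1/\kappa_{n+1}=\int_{\mathbb R}yQ(y)p_{n+1}(y)w(y)\,dy\lesssim1.$$

For $p_k$ we use a Bernstein–Walsh argument. The function
$$r(z)=\frac{b-\alpha}{2z-\alpha-b+2R_\alpha(z)}$$
has modulus 1 on $[\alpha,b]$, satisfies $|r|\gtrsim1$ on $D$, and is asymptotic to $(b-\alpha)/(4z)$ at infinity. Since $\int\rho=1$, the function $F=p_ke^{-ng}r^{k-n+1}$ is single-valued and analytic off $[\alpha,b]$. It is bounded and vanishes at infinity. By (3), $|F_\pm|=|p_k|\sqrt w$ on the cut. Cauchy's formula and Cauchy–Schwarz give
$$|F(z)|\le\frac1\pi\int_\alpha^b\frac{|p_k(y)|\sqrt{w(y)}}{|y-z|}\,dy\lesssim\frac1{\operatorname{dist}(z,[\alpha,b])}.$$
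This proves the bound on $p_k$. Taking $k=n$ and $z\to\infty$ gives $\kappa_n\lesssim1$, and hence $\gamma\lesssim1$. ∎

## 4. Proof of the theorem

**Step 1: two matrices with the same jump.** Define
$$M=\Psi\quad\text{for }0<|\arg\zeta|<\tfrac{6\pi}7,\qquad M=\Psi\begin{pmatrix}1&0\\\pm1&1\end{pmatrix}\quad\text{for }\tfrac{6\pi}7<\pm\arg\zeta<\pi.$$
Multiplying the jump matrices shows that $M$ is analytic off $\mathbb R$, with $M_+=M_-\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ on both real half-lines. Its determinant is 1 and its first column is $\Phi$.

In the two narrow sectors, put $\vartheta=\pi-|\arg\zeta|\in(0,\pi/7)$. For large $|\zeta|$ and bounded parameters,
$$\operatorname{Re}\theta=-\tfrac1{105}|\zeta|^{7/2}\sin(7\vartheta/2)+O(|\zeta|^{3/2}\vartheta)\le0.$$
In these sectors $Me^{\theta\sigma_3}=\Psi e^{\theta\sigma_3}\left(\begin{smallmatrix}1&0\\\pm e^{2\theta}&1\end{smallmatrix}\right)$. So (1) gives, for all large nonreal $\zeta$,
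$$Me^{\theta\sigma_3}=O(|\zeta|^{1/4}).\tag{5}$$
The inverse obeys the same bound, because the determinant is 1.

Next, for nonreal $z$ near $D$, let
$$X=\begin{pmatrix}p_{n+1}&q_{n+1}\\p_n&q_n\end{pmatrix}e^{-nV\sigma_3/2}.$$
Since $q_{k,+}-q_{k,-}=p_kw$, we also have $X_+=X_-\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The Christoffel–Darboux formula reads
$$\sum_{k=0}^np_k(z)p_k(y)=\gamma\,\frac{p_{n+1}(z)p_n(y)-p_n(z)p_{n+1}(y)}{z-y}.\tag{6}$$
Integrating it against $w(y)\,dy$ gives $1=-2\pi i\,\gamma\det X$.

Now set
$$E(z)=X(z)\,M(\zeta_n(z);s_n,t_n)^{-1}.$$
By Lemma 2(a) the jumps cancel, and $E$ is bounded near the one point where $\zeta_n=0$. So $E$ is analytic in a neighbourhood of $D$, and
$$\gamma\det E=-\frac1{2\pi i}.\tag{7}$$

**Step 2: the maximum principle.** On $\partial D\setminus\mathbb R$, evaluate $M$ and $\theta$ at $(\zeta_n;s_n,t_n)$. Since $V/2=g+\phi$,
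$$E=\begin{pmatrix}p_{n+1}e^{-ng}&q_{n+1}e^{ng}\\p_ne^{-ng}&q_ne^{ng}\end{pmatrix}\cdot e^{(\theta-n\phi)\sigma_3}\cdot\big(Me^{\theta\sigma_3}\big)^{-1}.$$
By Lemma 4, Lemma 2(c) and (5), the three factors are $O(|\operatorname{Im}z|^{-m-1})$, $O(1)$ and $O(n^{1/14})$.

On $\partial D$ we have $|(z-b)^2-\delta^2|=2\delta|\operatorname{Im}z|$. The analytic function $((z-b)^2-\delta^2)^{m+1}E(z)$ is therefore $O(n^{1/14})$ on $\partial D$, and hence on $D$. With Cauchy's estimate, this yields
$$\|E(z)\|+\|E'(z)\|\lesssim n^{1/14}\qquad(|z-b|\le\delta/2).\tag{8}$$

**Step 3: the kernel.** Let $x=b+\varepsilon u/c$ and $y=b+\varepsilon v/c$. By continuity we may assume $u\ne v$. Write $\Phi_x=\Phi(\zeta_n(x);s_n,t_n)$, and similarly $\Phi_y$. Both are bounded, by Lemma 2. The first column of $X=EM$ reads
$$\sqrt{w(x)}\begin{pmatrix}p_{n+1}(x)\\p_n(x)\end{pmatrix}=E(x)\Phi_x.$$
By (8), $\sqrt{w(x)w(y)}\,p_n(x)p_n(y)=O(n^{1/7})$. So (6) gives
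$$K_n(x,y)=\gamma\,\frac{\det\big(E(x)\Phi_x,\ E(y)\Phi_y\big)}{x-y}+O(n^{1/7}).$$
By (8) again, replacing $E(x)$ by $E(y)$ changes the determinant by $O(n^{1/7}|x-y|)$. Using $\gamma\lesssim1$ and (7), we obtain
$$K_n(x,y)=\frac{\det(\Phi_x,\Phi_y)}{-2\pi i\,(x-y)}+O(n^{1/7}).$$
Multiplying by $\varepsilon/c$ gives
$$\frac{K_n(x,y)}{cn^{2/7}}=\frac{\zeta_n(x)-\zeta_n(y)}{u-v}\;\mathcal K\big(\zeta_n(x),\zeta_n(y);s_n,t_n\big)+O(n^{-1/7}).$$
By Lemma 2, the difference quotient is $1+O(\varepsilon)$, and the four arguments of $\mathcal K$ are within $O(\varepsilon)$ of $u$, $v$, $c_1n^{6/7}s$ and $c_2n^{4/7}t$. The kernel $\mathcal K$ is analytic in all four variables, including on the diagonal, so it is Lipschitz on bounded real sets. This proves the theorem. ∎
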